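\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\tx}{\tilde{\mathbf{x}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cid}{\stackrel{\mathrm{d}}{\rightarrow}}

\begin{document}

\title[Point process and Frobenius norm: a leave-one-out proof]
{A leave-one-out proof of the joint limit theorem for point process and
Frobenius norm of a sample covariance matrix}
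\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heiny and Kleemann showed that the squared Frobenius norm of a large sample
covariance matrix and the point process of its off-diagonal entries converge
jointly, after normalization, to a normal variable and an independent Poisson
process. We give a short proof. As in their work, the Poisson limit of the point
process alone is taken from Heiny, Mikosch and Yslas. The normal limit and the
independence then follow from one telescoping sum, because the changes in a
Laplace functional caused by deleting single rows of the data add up to at most
$2$. No truncation or inclusion--exclusion is needed, and this part of the
argument works under a finite fourth moment for every growth rate of the
dimension.
\end{abstract}

\maketitle

\section{Introduction}

Tests for independence in high dimension usually combine the sample covariances
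or correlations in one of two ways. A sum of squares detects many weak
dependencies \cite{schott}, and a maximum detects a few strong ones \cite{jiang}.
To calibrate a test that uses both, one needs their joint distribution under the
null hypothesis.

Let $X$ and $(X_{it})_{i,t\ge1}$ be independent and identically distributed (iid)
with $\E[X]=0$ and $\E[X^2]=1$, and let $p=p_n\to\infty$. The sample covariance
matrix $\bfS=(S_{ij})_{1\le i,j\le p}$ and its squared Frobenius norm are
\[
S_{ij}=\frac1n\sum_{t=1}^nX_{it}X_{jt},\qquad
\tr(\bfS^2)=\sum_{i,j=1}^pS_{ij}^2 .
\]
The large off-diagonal entries are recorded by the point process
\begin{equation}\label{eq:N}
N_n:=\sum_{1\le i<j\le p}\varepsilon_{d_p(\sqrt n\,S_{ij}-d_p)},\qquad
d_p:=\sqrt{2\log\tilde p}-\frac{\log\log\tilde p+\log4\pi}{2\sqrt{2\log\tilde p}},
\end{equation}
where $\tilde p=p(p-1)/2$ and $\varepsilon_x$ is the unit mass at $x$.%
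\footnote{This is the constant of \cite{HMY}, whose Poisson limit theorem is
quoted in \cite{HK}. In \cite{HK} it is misprinted without the factor $2$ under
the square root in the denominator.}

The main theorem of Heiny and Kleemann \cite{HK} states that $N_n$ and the
standardized $\tr(\bfS^2)$ converge jointly to independent limits. The purpose of
this paper is to give a simpler proof. Table~\ref{tab} compares the two
arguments. No result of \cite{HK} is used; in particular, the central limit
theorem (CLT) for $\tr(\bfS^2)$ is proved along the way.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.9cm}|p{5.9cm}|p{5.2cm}|}
\hline
& Proof in \cite{HK} & Present proof\\
\hline
Poisson limit & theorem of \cite{HMY} and estimates from its proof
& theorem of \cite{HMY}\\
\hline
Normal limit & truncation; truncated moments of $X$ up to order $16$
& no truncation; moments of $X$ up to order $4$\\
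\hline
Independence & Bonferroni bounds of all orders; truncated moments of all orders
& one deterministic inequality, inserted in the proof of the CLT\\
\hline
Joint convergence & an extension of Kallenberg's theorem
& uniqueness of Laplace functionals\\
\hline
\end{tabular}
\medskip
\caption{Ingredients of the two proofs.}\label{tab}
\end{table}

\subsection{Related literature on sums and extremes}

For iid variables the joint limits of sum and maximum were described by Chow and
Teugels \cite{CT}. Hsing \cite{hsing} proved that, for strongly mixing stationary
sequences, asymptotic normality of the sum already implies asymptotic
independence. In high-dimensional statistics the usual method is to expand the
exceedance event by inclusion--exclusion and, for every finite set of exceedances,
to discard the summands that depend on it; see \cite{LX,FJLX}. The proof in
\cite{HK}, the only earlier proof of their theorem known to us, is of this kind.
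Shi \cite{shi} recently formulated the method as a general criterion, whose
hypotheses concern $k$-fold exceedances for every $k$. Our argument for
independence estimates no exceedance probability at all.

The closest idea we know is that of Bourguin and Peccati \cite[Section~2.1]{BP}.
Using Malliavin calculus and Stein's method on the Poisson space, they obtain
independent normal and Poisson limits by playing the small differences of one
functional against the bounded total differences of the other. Inequality
\eqref{eq:key} below is an elementary counterpart for martingales. Its telescoping
sum comes from the classical proofs of the martingale CLT, for which see
\cite{HH}. A martingale indexed by the variables was used in \cite{schott,HK}. Our
expansion of $\tr(\bfS^2)$ is the one used in \cite[Section~3.2]{HK} for the case
$\E[X^4]=\infty$; it turns out to shorten the case $\E[X^4]<\infty$ as well.
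Finally, the count in Lemma~\ref{lem:two} is the familiar one that bounds the
total influence of a Boolean formula of bounded width \cite[Section~4.1]{OD}.

\subsection{Structure of this paper}

Section~\ref{sec:main} states the joint limit theorem and the two results from
which we derive it. They are proved in Section~\ref{sec:proofs}, with the help of
two elementary lemmas in Section~\ref{sec:aux}.

\subsection{Notation}

Limits are taken as $n\to\infty$, and dependence on $n$ is often suppressed. We
write $\cid$ for convergence in distribution and $\ii$ for the imaginary unit.
The indices $i,j,k$ range over $\{1,\dots,p\}$, and $t,u$ over $\{1,\dots,n\}$.
The rows of the data are $\tx_i=(X_{i1},\dots,X_{in})$, and
$\cF_j=\sigma(\tx_1,\dots,\tx_j)$, with $\cF_0$ trivial. Constants in $O(\cdot)$
may depend on the law of $X$.

Point processes take values in the Polish space $\cM$ of locally finite point
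measures on $\R$ with the vague topology. Let $C_c^+$ be the set of nonnegative
continuous functions with compact support, and write $m(f)=\int f\,dm$. The law of
a point process $N$ is determined by its Laplace functional $\E[\e^{-N(f)}]$,
$f\in C_c^+$; see \cite[Chapter~3]{resnick}.

\section{Main results}\label{sec:main}

\subsection{The point process and the Frobenius norm}

Apart from textbook facts, we rely on one earlier result. It concerns $N_n$ alone
and is also the starting point of \cite{HK}.

\begin{theorem}[{Heiny, Mikosch and Yslas \cite[Theorem~3.2]{HMY}}]\label{thm:pp}
If $\E[|X|^{s+\delta}]<\infty$ and $p=O(n^{(s-2)/4})$ for some $s>2$ and
$\delta>0$, then $N_n\cid N$, where $N$ is a Poisson process on $\R$ with
intensity $\e^{-x}\,dx$.
\end{theorem}

When $\E[X^4]<\infty$, put $\kappa:=\Var(X^2)=\E[X^4]-1$. We standardize as in
\cite{HK}:
\[
Z_n:=\frac{\tr(\bfS^2)-\mu_n}{\sigma_n},\qquad
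\mu_n:=\E[\tr(\bfS^2)]=\frac pn(n+p+\kappa-1),\qquad
\sigma_n^2:=4\kappa\,\frac pn\Big(1+\frac pn\Big)^2+\frac{4p^2}{n^2}.
\]

\subsection{Joint limiting distribution}

The theorem to be proved is the following.

\begin{theorem}[{Heiny and Kleemann \cite[Theorem~2.7]{HK}}]\label{thm:ind}
Let $p\to\infty$. If $\E[|X|^{s+\delta}]<\infty$ and $p=O(n^{(s-2)/4})$ for some
$s\ge4$ and $\delta>0$, then
\[
(Z_n,N_n)\cid(Z,N)\qquad\text{in }\R\times\cM,
\]
where $Z$ is standard normal and independent of the Poisson process $N$ of
Theorem~\ref{thm:pp}.
\end{theorem}

We call a random variable $F$ a \emph{pair weight} if
\[
F=\prod_{i<j}h_{ij}(\tx_i,\tx_j)
\]
for measurable functions $h_{ij}:\R^n\times\R^n\to[0,1]$. Since $S_{ij}$ depends
only on $\tx_i$ and $\tx_j$, the variable $\e^{-N_n(f)}$ is a pair weight for
every $f\in C_c^+$. Theorem~\ref{thm:ind} will therefore follow quickly from the
next result.

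\begin{theorem}\label{thm:fac}
Let $\E[X^4]<\infty$ and $p\to\infty$. For every sequence of pair weights $F=F_n$
and every $\theta\in\R$,
\[
\E\big[F\,\e^{\ii\theta Z_n}\big]-\e^{-\theta^2/2}\,\E[F]\to0 .
\]
\end{theorem}

\begin{remark}
The choice $F=1$ gives the CLT of \cite[Theorem~2.2]{HK}. Beyond
$\E[X^4]<\infty$, the moment and growth conditions of Theorem~\ref{thm:ind} serve
only to ensure $N_n\cid N$. The joint limit thus also holds in the other regimes
of \cite[Theorem~3.2]{HMY} with a finite fourth moment, for instance when
$\log p=o(n^{1/3})$ and $\E[\e^{\lambda|X_{11}X_{12}|}]<\infty$ for some
$\lambda>0$.
\end{remark}

\subsection{Main idea in the proof of Theorem~\ref{thm:ind}}

Reveal the rows one at a time. Then $Z_n$ is close to a martingale, and the
classical proof of the CLT replaces its increments by Gaussian ones, one by one.
The $j$-th step integrates out row $j$. A weight $F$ obstructs this step only
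because it depends on that row. So in the $j$-th step we use instead the weight
$F^{(j)}$, obtained from $F$ by deleting all factors that involve $\tx_j$.
Lemma~\ref{lem:two} shows that, for every realization of the data,
\begin{equation}\label{eq:two}
\sum_{j=1}^p|F^{(j)}-F|\le2 .
\end{equation}
Hence all $p$ modifications together cost at most twice the largest single step,
which is negligible. This gives the following form of the martingale CLT.

\begin{theorem}[Martingale CLT with a pair weight]\label{thm:mart}
Let $p\to\infty$. For $1\le j\le p$ let $W_j=W_{n,j}$ be $\cF_j$-measurable with
$\E[W_j\mid\cF_{j-1}]=0$ and $v_j:=\E[W_j^2]<\infty$. Suppose that
\begin{enumerate}
\item[(M1)] the family $\{W_{n,j}^2: n\ge1,\ 1\le j\le p_n\}$ is uniformly
integrable;
\item[(M2)] $\bar v:=p^{-1}\sum_jv_j\to1$ and
$\max_j\E\big|\E[W_j^2\mid\cF_{j-1}]-v_j\big|\to0$.
\end{enumerate}
Put $M_n:=p^{-1/2}\sum_jW_j$. Then
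$\E[F\,\e^{\ii\theta M_n}]-\e^{-\theta^2/2}\,\E[F]\to0$ for every sequence of pair
weights $F=F_n$ and every $\theta\in\R$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:mart}}

Fix $\theta$ and set
\[
\Delta_j:=\e^{\ii\theta W_j/\sqrt p}-\e^{-\theta^2v_j/(2p)},\qquad
G_j:=\exp\Big(\frac{\ii\theta}{\sqrt p}\sum_{k<j}W_k
-\frac{\theta^2}{2p}\sum_{k>j}v_k\Big).
\]
The sum $\sum_jG_j\Delta_j$ telescopes to
$\e^{\ii\theta M_n}-\e^{-\theta^2\bar v/2}$, so
\[
F\big(\e^{\ii\theta M_n}-\e^{-\theta^2\bar v/2}\big)
=\sum_jF^{(j)}G_j\Delta_j+\sum_j(F-F^{(j)})G_j\Delta_j .
\]
The factor $F^{(j)}G_j$ does not involve $\tx_j$, and $\Delta_j$ involves only
$\tx_1,\dots,\tx_j$. As the rows are independent, integrating out $\tx_j$ gives
\[
\E\big[F^{(j)}G_j\Delta_j\big]=\E\big[F^{(j)}G_j\,\E[\Delta_j\mid\cF_{j-1}]\big].
\]
Using $|G_j|\le1$, $0\le F^{(j)}\le1$ and \eqref{eq:two}, we obtain
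\begin{equation}\label{eq:key}
\Big|\E\big[F\big(\e^{\ii\theta M_n}-\e^{-\theta^2\bar v/2}\big)\big]\Big|
\le\sum_j\E\big|\E[\Delta_j\mid\cF_{j-1}]\big|+2\,\E\big[\max_j|\Delta_j|\big].
\end{equation}

The right-hand side does not contain $F$. Since $\bar v\to1$, it remains to check
that it tends to zero. By (M1), the $v_j$ are uniformly bounded and
$\eta_n:=\max_j\E[W_j^2\1_{\{|W_j|>p^{1/4}\}}]\to0$. The Taylor bounds
$|\e^{\ii x}-1-\ii x+x^2/2|\le x^2\min(1,|x|)$ for $x\in\R$ and
$|\e^{-y}-1+y|\le y^2$ for $y\ge0$ yield
\[
\Delta_j=\frac{\ii\theta}{\sqrt p}W_j-\frac{\theta^2}{2p}(W_j^2-v_j)+r_j,\qquad
\E|r_j|\le\frac{\theta^2}{p}\big(|\theta|p^{-1/4}v_j+\eta_n\big)
+\frac{\theta^4v_j^2}{p^2}.
\]
Thus $\sum_j\E|r_j|\to0$, and the sum in \eqref{eq:key} tends to zero by the
martingale property and (M2). So does the last term, because
\[
|\Delta_j|\le\frac{|\theta W_j|}{\sqrt p}+\frac{\theta^2v_j}{2p}
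\qquad\text{and}\qquad
\frac1p\,\E\big[\max_jW_j^2\big]\le p^{-1/2}+\eta_n\to0 .
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:fac}}

Since $0\le F\le1$, it suffices to write $Z_n=M_n+o_\P(1)$ with $M_n$ as in
Theorem~\ref{thm:mart}.

\subsubsection*{The martingale}
Put $Y_{it}:=X_{it}^2-1$ and $b_n:=n^2\sigma_n$, so that
\[
b_n^2=4\kappa\,np\,(n+p)^2+4n^2p^2,\qquad b_n\ge2np .
\]
Split $n^2\tr(\bfS^2)=\sum_{i,j,t,u}X_{it}X_{iu}X_{jt}X_{ju}$ according to whether
$i=j$ and whether $t=u$. When exactly one of these equalities holds, the summand
is $(1+Y_{it})(1+Y_{ju})$. Subtracting the mean gives
\[
b_nZ_n=2(n+p)\sum_{j,t}Y_{jt}+4\sum_{i<j}\sum_{t<u}X_{it}X_{iu}X_{jt}X_{ju}+R_1+R_2,
\]
where
\[
R_1:=\sum_{j,t}\big(X_{jt}^4-\E[X^4]-4Y_{jt}\big),\qquad
R_2:=2\sum_j\sum_{t<u}Y_{jt}Y_{ju}+2\sum_t\sum_{i<j}Y_{it}Y_{jt}.
\]
The law of large numbers gives $R_1=o_\P(np)$. The summands of $R_2$ are centered
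and uncorrelated, so $\E[R_2^2]\le2\kappa^2np(n+p)=o(n^2p^2)$. Therefore
\[
Z_n=\frac1{\sqrt p}\sum_jW_j+o_\P(1),\qquad W_j:=a_nL_j+c_nQ_j,
\]
where $a_n:=2(n+p)\sqrt{np}/b_n$, $c_n:=2np/b_n$ and
\begin{equation}\label{eq:LQ}
L_j:=\frac1{\sqrt n}\sum_tY_{jt},\qquad
Q_j:=\frac2n\sum_{t<u}A_{j,tu}X_{jt}X_{ju},\qquad
A_{j,tu}:=\frac1{\sqrt p}\sum_{i=1}^{j-1}X_{it}X_{iu}.
\end{equation}
If $\kappa=0$, then $L_j=0$ almost surely and we take $a_n:=0$ instead. In either
case $\kappa a_n^2+c_n^2=1$, and $a_n$ and $c_n$ are bounded. The coefficients
$A_{j,tu}$ are $\cF_{j-1}$-measurable, so $W_j$ is $\cF_j$-measurable and
$\E[W_j\mid\cF_{j-1}]=0$.

\subsubsection*{Proof of (M1)}
The law of $L_j$ does not depend on $j$. By the classical CLT,
$L_1^2\cid\kappa Z^2$ with $Z$ standard normal, and
$\E[L_1^2]=\kappa=\E[\kappa Z^2]$. For nonnegative variables, convergence in
distribution together with convergence of the means to the finite mean of the
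limit implies uniform integrability \cite[Theorem~3.6]{bill}. So the $L_j^2$ are
uniformly integrable. The same holds for the $Q_j^2$, since $\E[Q_j^4]=O(1)$ by
Lemma~\ref{lem:four}. Now use $W_j^2\le2a_n^2L_j^2+2c_n^2Q_j^2$.

\subsubsection*{Proof of (M2)}
For fixed $j$, the variables $Y_{jt}$ and $X_{jt}X_{ju}$ $(t<u)$ are centered,
pairwise uncorrelated and independent of $\cF_{j-1}$. Hence
\[
\E[W_j^2\mid\cF_{j-1}]=\kappa a_n^2+c_n^2V_j,\qquad
V_j:=\frac4{n^2}\sum_{t<u}A_{j,tu}^2 .
\]
From $\E[A_{j,tu}^2]=(j-1)/p$ we get
\[
\bar v=\kappa a_n^2+c_n^2\Big(1-\frac1n\Big)\Big(1-\frac1p\Big)\to1 .
\]
The variables $A_{j,tu}$ and $A_{j,t'u'}$ are independent when $\{t,u\}$ and
$\{t',u'\}$ are disjoint. So at most $n^3$ covariances contribute to the variance
of $\sum_{t<u}A_{j,tu}^2$, and each is $O(1)$ by Lemma~\ref{lem:four}. Uniformly
in $j$, it follows that
\[
\E\big|\E[W_j^2\mid\cF_{j-1}]-v_j\big|\le\sqrt{\Var(V_j)}=O(n^{-1/2}).
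\]
Theorem~\ref{thm:mart} now completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:ind}}

We have $N_n\cid N$ by Theorem~\ref{thm:pp}. Applying Theorem~\ref{thm:fac} with
$F=\e^{-N_n(f)}$ therefore gives
\begin{equation}\label{eq:mixed}
\E\big[\e^{\ii\theta Z_n-N_n(f)}\big]\to\e^{-\theta^2/2}\,\E\big[\e^{-N(f)}\big],
\qquad\theta\in\R,\ f\in C_c^+ .
\end{equation}
Taking $f=0$ shows that $Z_n\cid Z$. Both marginals converge, so $(Z_n,N_n)$ is
tight. Let $(Z',N')$ be a subsequential limit. By \eqref{eq:mixed} and the
uniqueness of Fourier transforms of finite measures,
\[
\E\big[\1_{\{Z'\in B\}}\,\e^{-N'(f)}\big]=\P(Z'\in B)\,\E\big[\e^{-N(f)}\big]
\]
for all Borel sets $B\subset\R$ and all $f\in C_c^+$. Given any event
$\{Z'\in B\}$ of positive probability, $N'$ thus has the Laplace functional of
$N$, and hence its law. So every subsequential limit has the law of the
independent pair $(Z,N)$. \qed

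\medskip
By the continuous mapping theorem, $(Z_n,N_n(B_1),\dots,N_n(B_k))$ then converges
in distribution to $(Z,N(B_1),\dots,N(B_k))$ for all bounded Borel sets $B_\ell$
with $N(\partial B_\ell)=0$ almost surely. This gives asymptotic independence also
in the sense of \cite[Definition~2.6]{HK}.

\section{Auxiliary results}\label{sec:aux}

The first lemma is deterministic. Applied to the numbers $h_{ij}(\tx_i,\tx_j)$, it
gives \eqref{eq:two}.

\begin{lemma}\label{lem:two}
Let $h_{ij}\in[0,1]$ for $1\le i<j\le p$. Let $F$ be the product of all $h_{ij}$,
and $F^{(k)}$ the product of those with $k\notin\{i,j\}$. Then
$\sum_k|F^{(k)}-F|\le2$.
\end{lemma}

\begin{proof}
Form a random graph on $\{1,\dots,p\}$ by including each edge $\{i,j\}$
independently with probability $1-h_{ij}$. Then $F$ is the probability that there
is no edge, and $F^{(k)}$ is the probability that no edge avoids $k$. So
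$F^{(k)}-F$ is the probability that there is at least one edge and that every edge
contains $k$. An edge has two endpoints, so at most two of these $p$ events occur
at the same time.
\end{proof}

\begin{lemma}\label{lem:four}
If $\E[X^4]<\infty$, the variables in \eqref{eq:LQ} satisfy $\E[A_{j,tu}^4]=O(1)$
and $\E[Q_j^4]=O(1)$, uniformly in $n$, $j$ and $t<u$.
\end{lemma}

\begin{proof}
For iid centered variables $\zeta_1,\dots,\zeta_m$ with $m\le p$,
\begin{equation}\label{eq:four}
\E\big[(\zeta_1+\dots+\zeta_m)^4\big]
=m\,\E[\zeta_1^4]+3m(m-1)\,\E[\zeta_1^2]^2\le3p^2\,\E[\zeta_1^4].
\end{equation}
With $\zeta_i=X_{it}X_{iu}$ this gives $\E[A_{j,tu}^4]\le3\,\E[X^4]^2$. Next write
\[
Q_j=\frac2{n\sqrt p}\sum_{i=1}^{j-1}H_{ij},\qquad
H_{ij}:=\sum_{t<u}X_{it}X_{iu}X_{jt}X_{ju}.
\]
Given $\tx_j$, the $H_{ij}$ with $i<j$ are iid and centered. Applying
\eqref{eq:four} conditionally, we get $\E[Q_j^4]\le48\,n^{-4}\,\E[H_{12}^4]$.

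Finally, $H_{12}=\sum_{t<u}\xi_t\xi_u$, where the $\xi_t:=X_{1t}X_{2t}$ are iid and
centered with finite fourth moment. Each monomial in the expansion of $H_{12}^4$
has degree eight and contains no $\xi_t$ to a power above four, so its mean is
$O(1)$. The mean is zero if some index occurs exactly once. The other monomials
have at most four distinct indices, and there are $O(n^4)$ of them. Hence
$\E[H_{12}^4]=O(n^4)$.
\end{proof}

\end{document}
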